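\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{{\bf Definition}}
\newtheorem{remark}[theorem]{{\bf Remark}}

\renewcommand{\H}{\mathsf{H}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\vL}{\vec{L}}
\newcommand{\vF}{\vec{F}}
\newcommand{\vPi}{\vec{\Pi}}
\newcommand{\vS}{\vec{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cst}{C_{\rm st}}

\begin{document}

\title[A short proof of the Delambre-Gauss formulas]
      {A short proof of the Delambre-Gauss formulas for augmented,
       right-angled hexagons in hyperbolic 4-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tan, Wong and Zhang found four formulas relating the quaternion and complex
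half side-lengths of an oriented, augmented, right-angled hexagon in $\H^4$.
We give a short proof of their theorem. In a basis of the $2\times2$ matrices
built from two anticommuting real involutions, the four expressions in the
formulas are the four coordinates of the matrix leading from a vertex to the
opposite vertex. The formulas say that the way back is given by the inverse
matrix. The proof consists of a telescoping product and one expansion, and it
does not need the theory of Vahlen matrices.
\end{abstract}

\maketitle

\section{\bf Introduction}

A hyperbolic pair of pants is the union of two right-angled hexagons, and so
the trigonometry of these hexagons in $\H^2$ underlies the Fenchel-Nielsen
coordinates on Teichm\"uller space. In $\H^3$ the sides have complex lengths,
which obey laws of sines and cosines; see Fenchel \cite[Chapter VI]{fenchel}.
Both laws follow from four relations among the half side-lengths
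$\delta_1,\dots,\delta_6$, the first of which is
$$ \cosh(\delta_1+\delta_3)\cosh\delta_2
   \,=\, \pm\cosh(\delta_4+\delta_6)\cosh\delta_5 $$
(see \cite[\S7]{twz}). These relations are the counterparts of the formulas of
Delambre and Gauss for a spherical triangle.

With representations of surface groups in mind, Tan, Wong and Zhang \cite{twz}
carried the four relations over to $\H^4$. Here the rotations about a line no
longer commute, and complex lengths are not enough to describe a hexagon. They
therefore \emph{augment} every second side to a flag, by adding a plane which
contains that side and is perpendicular to its two neighbors. The half
side-lengths along the three lines then lie in the quaternion algebra
$\A_2=\R+\R e_1+\R e_2+\R e_1e_2$, and those along the three flags lie in
$\R+\R e_2$. We recall the definitions in \S\ref{s:half}. Let $x\mapsto x^*$ be
the map that changes the sign of the $e_1e_2$-coordinate, and put
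\begin{equation}\label{eq:cs}
 \cosh x=\frac{\exp x+\exp(-x^*)}{2},\qquad
 \sinh x=\frac{\exp x-\exp(-x^*)}{2}.
\end{equation}
The purpose of this paper is to give a simpler proof of the main theorem of
\cite{twz}.

\begin{theorem}[Tan-Wong-Zhang]\label{thm:intro}
Let $(\vL_1,\vF_2,\vL_3,\vF_4,\vL_5,\vF_6)$ be an oriented, augmented,
right-angled hexagon in $\H^4$. Choose half side-lengths
$\delta_1,\dots,\delta_6$ in any way, and write $c_n=\cosh\delta_n$ and
$s_n=\sinh\delta_n$. Then there is a sign $\varepsilon\in\{1,-1\}$ such that
\begin{align}
 s_1c_2s_3+c_1c_2c_3 &= \varepsilon\,(s_4c_5s_6+c_4c_5c_6)^*, \label{eq:dg1}\\
 s_1c_2c_3+c_1c_2s_3 &= \varepsilon\,(s_4s_5s_6-c_4s_5c_6)^*, \label{eq:dg2}\\
 s_1s_2s_3-c_1s_2c_3 &= \varepsilon\,(s_4c_5c_6+c_4c_5s_6)^*, \label{eq:dg3}\\
 s_1s_2c_3-c_1s_2s_3 &= \varepsilon\,(s_4s_5c_6-c_4s_5s_6)^*. \label{eq:dg4}
\end{align}
\end{theorem}

The only earlier proof known to us is the one in \cite{twz}, and it has three
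parts. First, an isometry is attached to each side. The product of these six is
shown to be trivial by following two sides around the hexagon, and each factor
is then conjugated into standard position by a partial product of the others.
Next, the resulting relation is lifted to a matrix identity
$A_1\cdots A_6=\pm I$ through the description of $\Isom^+(\H^4)$ by Vahlen
matrices \cite{vahlen,ahlfors}. Finally, two triple products of different shapes
are multiplied out, and the four equations between their entries are added and
subtracted in pairs. Ma and Xie \cite{ma-xie} have recently followed the same
plan in the complex hyperbolic plane.

We keep the identity $A_1\cdots A_6=\pm I$, and remove most of the work before
and after it. We attach isometries to the vertices instead of the sides, so that
the relation holds by cancellation. For the lifting, it is enough to know that a
quaternion commuting with $e_1$ and $e_2$ is real. The main change is in the
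last part. The matrix of a side has the form $c_n+s_nU$ or $c_n+s_nV$, where $U$
and $V$ are anticommuting \emph{real} involutions. Since these commute with
quaternions, one expansion computes both halves of the hexagon, and
\eqref{eq:dg1}--\eqref{eq:dg4} appear directly, up to an overall sign in
\eqref{eq:dg3}, as the coefficients of $I$, $U$, $V$ and $UV$.

The tools are classical. Composing changes of frame is the usual device of the
method of moving frames. Herranz, Ortega and Santander \cite{hos} derive the
trigonometry of two-dimensional spaces of constant curvature from a single group
equation for a closed loop. Generating the $2\times2$ matrices by two
anticommuting elements is standard in the theory of Clifford algebras
\cite{lounesto}, and the operation $\dagger$ below is the familiar formula for
the inverse of a Vahlen matrix. Our expansion, Lemma \ref{lem:expand}, is an
analogue of the expression for a unit quaternion in terms of Euler angles
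(compare \cite[\S4.3]{twz}).

The paper is arranged as follows. In \S\ref{s:A2} we prove two elementary facts
about quaternion matrices, and in \S\ref{s:half} we recall the definition of the
half side-lengths. The theorem is restated and proved in \S\ref{s:proof}. The
appendix (\S\ref{s:app}), on which the proof does not depend, checks directly
that half side-lengths exist. No result of \cite{twz} is used.

\section{\bf The Clifford algebra $\A_2$ and its $2\times2$ matrices}
\label{s:A2}

The algebra $\A_2$ is generated over $\R$ by $e_1$ and $e_2$, with
$e_1^2=e_2^2=-1$ and $e_1e_2=-e_2e_1$. It is a division algebra with center
$\R$. The involution $*$ fixes $1,e_1,e_2$ and satisfies $(xy)^*=y^*x^*$. The
function $\exp$ is given by its power series, so $(\exp x)^*=\exp(x^*)$.

\subsection{Two anticommuting involutions}

Let
$$ Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
   X=\begin{pmatrix}0&1\\1&0\end{pmatrix}, $$
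and let $(U,V)$ stand for either $(Z,X)$ or $(X,Z)$. Then $U^2=V^2=I$ and
$UV=-VU$. The matrices $I,U,V,UV$ are a basis of the real $2\times2$ matrices,
and they commute with quaternion scalars. Hence every $2\times2$ matrix over
$\A_2$ is $p+qU+rV+tUV$ for unique $p,q,r,t\in\A_2$. Define
\begin{equation}\label{eq:dagger}
 (p+qU+rV+tUV)^\dagger \,=\, p^*-q^*U-r^*V-t^*UV.
\end{equation}
Thus $\dagger$ applies $*$ to the scalars and takes the adjugate of the real
matrices. Both operations are involutions which reverse products, so
$A^{\dagger\dagger}=A$ and $(AB)^\dagger=B^\dagger A^\dagger$. It follows that
the matrices with $AA^\dagger=I$ form a group $G$, in which $A^{-1}=A^\dagger$.

For $x\in\A_2$ put $E_U(x)=\cosh x+(\sinh x)\,U$. Explicitly,
$$ E_Z(x)=\begin{pmatrix}\exp x&0\\0&\exp(-x^*)\end{pmatrix},\qquad
   E_X(x)=\begin{pmatrix}\cosh x&\sinh x\\ \sinh x&\cosh x\end{pmatrix}. $$

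\begin{lemma}\label{lem:G}
The matrix $E_U(x)$ belongs to $G$.
\end{lemma}

\begin{proof}
Write $c=\cosh x$ and $s=\sinh x$. By \eqref{eq:cs},
$(c+s)(c-s)^*=1=(c-s)(c+s)^*$. Hence $cc^*-ss^*=1$ and $sc^*-cs^*=0$, and these
are the coefficients of $I$ and $U$ in $(c+sU)(c^*-s^*U)$.
\end{proof}

\subsection{Matrices representing isometries of $\H^4$}

We use the upper half-space model, with $\partial\H^4=\R^3\cup\{\infty\}$ and
$\R^3=\R+\R e_1+\R e_2$. Invertible matrices act on the right lines in
$\A_2\times\A_2$, and therefore on $\A_2\cup\{\infty\}$, by
\begin{equation}\label{eq:action}
 \begin{pmatrix}a&b\\c&d\end{pmatrix}:\ x\longmapsto(ax+b)(cx+d)^{-1}.
\end{equation}
We say that a matrix \emph{represents} an isometry of $\H^4$ if the two agree on
$\partial\H^4$. Since \eqref{eq:action} is a group action, products of matrices
represent products of isometries.

\begin{lemma}\label{lem:sign}
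If $A\in G$ represents the identity, then $A=\pm I$.
\end{lemma}

\begin{proof}
As $A$ fixes $0$ and $\infty$, we have $b=c=0$, and then $ax=xd$ for
$x=1,e_1,e_2$. So $a=d$ is central, hence real, and $AA^\dagger=I$ gives
$a^2=1$.
\end{proof}

\section{\bf Half side-lengths of augmented hexagons in $\H^4$}\label{s:half}

This section recalls the definitions of \cite[\S\S5--6]{twz}. Lines and planes
are complete and totally geodesic, and isometries preserve orientation.

\subsection{Flags and crosses}

An \emph{oriented flag} $\vF=(\vL,\vPi)$ is an oriented line inside an oriented
plane. An oriented line $\vL'$ forms a \emph{cross} with $\vF$ if it meets $L$
and is perpendicular to $\Pi$.

A cross amounts to three orthonormal vectors at a point: the direction of $\vL$,
the vector completing it to a positive basis for $\vPi$, and the direction of
$\vL'$. These extend uniquely to a positive orthonormal frame, and
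$\Isom^+(\H^4)$ is simply transitive on such frames. So exactly one isometry
takes a given cross to another.

The \emph{standard cross} $\Cst$ consists of the line $\vL_{\rm v}$ from $0$ to
$\infty$ and the flag $\vF_{\rm h}=(\vL_{\rm h},\vPi_{\rm h})$. Here
$\vL_{\rm h}$ runs from $-1$ to $1$, and $\vPi_{\rm h}$ is spanned and oriented
by $\vL_{\rm h}$ followed by the line from $-e_1$ to $e_1$.

\subsection{Hexagons and their half side-lengths}

\begin{definition}
An \emph{oriented, augmented, right-angled hexagon} is a sequence
$(\vS_1,\dots,\vS_6)$, indexed modulo $6$, of oriented lines and oriented flags
in alternation, such that $\vS_n$ and $\vS_{n+1}$ form a cross $C_n$ for every
$n$.
\end{definition}

Let $\iota_n$ be the isometry taking $C_n$ to $\Cst$, and let $\eta_n$ be the
isometry taking $\Cst$ to $\iota_{n-1}(C_n)$. In other words, once the hexagon
has been put in standard position by $\iota_{n-1}$, the isometry $\eta_n$
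preserves the $n$th side and carries the preceding side to the following one.

\begin{definition}\label{def:half}
A \emph{half side-length} along $\vS_n$ is an element $\delta_n\in\A_2$ such
that $\eta_n$ is represented by $E_Z(\delta_n)$ if $\vS_n$ is a line, and by
$E_X(\delta_n)$ if $\vS_n$ is a flag.
\end{definition}

\begin{remark}\label{rem:same}
In \cite[\S\S5.6--5.7]{twz} the half side-lengths are defined from the same
isometry $\eta_n$, by asking that $\pm E_Z(\delta_n)$, or $\pm E_X(\delta_n)$
with $\delta_n\in\R+\R e_2$, be its Vahlen matrices. A Vahlen matrix of an
isometry represents it by definition. So every choice of half side-lengths
allowed in \cite{twz} satisfies Definition \ref{def:half}.
\end{remark}

\section{\bf Generalized Delambre-Gauss formulas in $\H^4$}\label{s:proof}

Given $\delta_1,\dots,\delta_6\in\A_2$, write $c_n=\cosh\delta_n$,
$s_n=\sinh\delta_n$, and
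\begin{align*}
 P_{ijk}&=s_ic_js_k+c_ic_jc_k, & Q_{ijk}&=s_ic_jc_k+c_ic_js_k,\\
 R_{ijk}&=s_is_js_k-c_is_jc_k, & T_{ijk}&=s_is_jc_k-c_is_js_k.
\end{align*}
We restate Theorem \ref{thm:intro} in this notation. As in \cite[\S6]{twz}, the
first side may be either a line or a flag.

\begin{theorem}\label{thm:main}
For any half side-lengths $\delta_1,\dots,\delta_6$ of an oriented, augmented,
right-angled hexagon in $\H^4$, there is $\varepsilon\in\{1,-1\}$ such that
$$ P_{123}=\varepsilon P_{456}^*,\qquad Q_{123}=\varepsilon R_{456}^*,\qquad
   R_{123}=\varepsilon Q_{456}^*,\qquad T_{123}=\varepsilon T_{456}^*. $$
\end{theorem}

The following expansion shows where the four expressions come from.

\begin{lemma}\label{lem:expand}
$E_U(\delta_i)\,E_V(\delta_j)\,E_U(\delta_k)
 =P_{ijk}+Q_{ijk}\,U-R_{ijk}\,V+T_{ijk}\,UV$.
\end{lemma}

\begin{proof}
Since $VU=-UV$, the product equals
$$ (c_i+s_iU)\,c_j\,(c_k+s_kU)\;+\;(c_i+s_iU)\,s_j\,(c_k-s_kU)\,V. $$
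Since $U^2=I$, the first term is $P_{ijk}+Q_{ijk}U$ and the second is
$(-R_{ijk}+T_{ijk}U)V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $(U,V)=(Z,X)$ if $\vS_1$ is a line, and $(U,V)=(X,Z)$ otherwise. Put
$A_n=E_U(\delta_n)$ for odd $n$ and $A_n=E_V(\delta_n)$ for even $n$. Then $A_n$
represents $\eta_n$, and $A_n\in G$ by Lemma \ref{lem:G}.

The isometry $\iota_{n-1}\iota_n^{-1}$ takes $\Cst$ to $\iota_{n-1}(C_n)$, so it
is $\eta_n$. Therefore $\eta_1\cdots\eta_6=\iota_0\iota_6^{-1}={\rm id}$, and
Lemma \ref{lem:sign} gives $A_1\cdots A_6=\varepsilon I$ with
$\varepsilon=\pm1$. That is,
$$ A_1A_2A_3\,=\,\varepsilon\,(A_4A_5A_6)^\dagger. $$
Apply Lemma \ref{lem:expand} to both sides, with $U$ and $V$ exchanged on the
right. By \eqref{eq:dagger},
\begin{align*}
 P_{123}+Q_{123}U-R_{123}V+T_{123}UV
 &=\varepsilon\,(P_{456}+Q_{456}V-R_{456}U-T_{456}UV)^\dagger\\
 &=\varepsilon\,(P_{456}^*+R_{456}^*U-Q_{456}^*V+T_{456}^*UV).
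\end{align*}
Comparing the coefficients of $I$, $U$, $V$ and $UV$ gives the four formulas.
\end{proof}

\begin{remark}\label{rem:frames}
The planes served only to single out a cross at each vertex. Start instead with
a right-angled hexagon of six oriented lines, and choose at each vertex an
arbitrary unit vector perpendicular to the two sides that meet there. This
vector turns the even-numbered side into a flag, and so gives a cross $C_n$.
Then $\eta_n$ preserves $\vL_{\rm v}$ for odd $n$ and $\vL_{\rm h}$ for even
$n$. By Proposition \ref{prop:exist} below it is represented by $E_Z(\delta_n)$
or $E_X(\delta_n)$, respectively, for some $\delta_n\in\A_2$. The same proof
shows that these six quaternions satisfy \eqref{eq:dg1}--\eqref{eq:dg4}.
\end{remark}

\section{\bf Appendix: Existence of the half side-lengths}\label{s:app}

The isometry $\eta_n$ of \S\ref{s:half} preserves $\vL_{\rm v}$ if $\vS_n$ is a
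line, and $\vF_{\rm h}$ if $\vS_n$ is a flag. The next proposition therefore
shows, again without Vahlen matrices, that half side-lengths exist and have the
form described in the introduction.

\begin{proposition}\label{prop:exist}
Let $\eta\in\Isom^+(\H^4)$.
\begin{itemize}
\item[(a)] If $\eta$ preserves $\vL_{\rm v}$, it is represented by some
 $E_Z(\delta)$.
\item[(b)] If $\eta$ preserves $\vL_{\rm h}$, it is represented by some
 $E_X(\delta)$.
\item[(c)] If $\eta$ preserves $\vF_{\rm h}$, then $\delta$ in {\rm(b)} can be
 taken in $\R+\R e_2$.
\end{itemize}
In each case $\eta$ determines $\exp\delta$ up to sign, and both signs occur.
\end{proposition}

We use two textbook facts. First, boundary values identify $\Isom^+(\H^4)$ with
the orientation-preserving M\"obius transformations of $\R^3\cup\{\infty\}$, and
those fixing $0$ and $\infty$ are the positive multiples of rotations
\cite[Chapter 3]{beardon}. Second, every rotation of the pure quaternions is
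$y\mapsto ay\bar a$ for a unit quaternion $a$ \cite[Chapter 5]{lounesto}.

\begin{proof}
(a) The substitution $y=xe_1e_2$ identifies $\R^3$ with the pure quaternions and
turns $x\mapsto axa^*$ into $y\mapsto ay\bar a$. So $\eta(x)=axa^*$ for some
$a\neq0$. Writing $a=\exp\delta$, we see that this is the action of
$E_Z(\delta)$.

(b) The real matrix $H=Z+X$ satisfies $H^2=2I$ and $HZ=XH$. It acts on
$\partial\H^4$ as the M\"obius involution $h(x)=1+2(x-1)^{-1}$, which sends
$-1,1,-e_1$ to $0,\infty,e_1$. By (a), $h\eta h$ is represented by some
$E_Z(\delta)$. Hence $\eta$ is represented by $HE_Z(\delta)H^{-1}=E_X(\delta)$.

(c) Now $\eta$ preserves both halves of $\Pi_{\rm h}\setminus L_{\rm h}$, and so
it preserves the circular arc from $-1$ through $-e_1$ to $1$. Thus $h\eta h$
preserves the ray from $0$ through $e_1$. It must then multiply the orthogonal
plane $\R+\R e_2$ by $a^2$, and $e_1$ by $|a|^2$, for some nonzero
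$a\in\R+\R e_2$. This is the map $x\mapsto axa^*$, and $a=\exp\delta$ with
$\delta\in\R+\R e_2$.

Finally, by Lemmas \ref{lem:G} and \ref{lem:sign}, $E_U(\delta')$ represents the
same isometry as $E_U(\delta)$ if and only if $E_U(\delta')=\pm E_U(\delta)$. By
\eqref{eq:cs}, this is equivalent to $\exp\delta'=\pm\exp\delta$.
\end{proof}

\end{document}
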